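# The induced feasible region of the four-cycle and of complete bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximum density of induced four-cycles in a graph of any given edge density, proving a conjecture of Liu, Mubayi and Reiher. We do the same for every star and for every complete bipartite graph with at least six vertices. To our knowledge, the induced feasible region was not previously known for any graph on at least four vertices other than cliques and independent sets. The proofs are elementary and use no computer calculation. We also answer in the negative a question of Balogh, Lidický, Mubayi, Pfender and Volec on alternating four-cycles.

## 1. Introduction

For a graph $F$ and $\rho\in[0,1]$, let $I(F,\rho)$ be the largest limiting proportion of $|V(F)|$-sets that induce $F$, over graph sequences whose order tends to infinity and whose edge density tends to $\rho$.

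Liu, Mubayi and Reiher [LMR] showed that if $F$ is neither complete nor empty, the attainable pairs of edge density and $F$-density are exactly the $(\rho,y)$ with $0\le y\le I(F,\rho)$. This set is the *feasible region* of $F$. Since $I(F,0)=I(F,1)=0$ for such $F$, we assume $0<\rho<1$ throughout.

### Previous results

The feasible region of a clique is given by the Kruskal–Katona theorem and by the clique density theorem of Razborov [Ra], Nikiforov [N] and Reiher [Re]. As noted in [LMR], no feasible region was known for a graph on at least four vertices apart from cliques and their complements. That paper proved the following.

- $I(C_4,\rho)=\frac32\rho^2$ for $\rho\le\frac12$.
- $I(C_4,\rho)\le3\rho(1-\rho)^2$ for $\rho\ge\frac12$, with equality at the Turán densities $1-1/k$.
- For stars and general $K_{s,t}$, the value of $I(K_{s,t},\rho)$ on an initial interval contained in $[0,\frac12]$.

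It also conjectured that $I(C_4,\rho)$ is always attained by the complete multipartite graphs that minimize the triangle density.

More recently, Balogh, Lidický and Luo [BLL] found $I(K_{2,2,1},1-1/k)$ for integers $k\ge3$. Complete profiles have been found for certain sums of induced densities: the semi-induced alternating three-edge path [BLMPV], the semi-induced star $S_{2,1}$ (Deng and Hou [DH]), and cliques plus independent sets [BGL+].

### New results

Our main theorem proves the conjecture of Liu, Mubayi and Reiher.

**Theorem 1.** *Let $k\ge2$ satisfy $\frac{k-2}{k-1}<\rho\le\frac{k-1}{k}$, and put*
$$a=\frac1k\left(1+\sqrt{1-\frac{k\rho}{k-1}}\right),\qquad b=1-(k-1)a.$$
*Then*
$$I(C_4,\rho)=3\left((1-\rho)^2-(k-1)a^4-b^4\right).$$

For the other complete bipartite graphs, let
$$\Gamma_\rho=\{(a,b):a,b\ge0,\ a+b\le1,\ a^2+b^2=1-\rho\}.$$
Put $c_{s,t}=\binom{s+t}{s}$ for $s<t$, and $c_{s,s}=\frac12\binom{2s}{s}$.

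**Theorem 2.** *For every $t\ge3$,*
$$I(K_{1,t},\rho)=(t+1)\max_{(a,b)\in\Gamma_\rho}\left(a^t(1-a)+b^t(1-b)\right).$$
*In particular, for $\rho\ge\frac12$ and $\beta=1-\rho$,*
$$I(K_{1,3},\rho)=\max\left\{2\sqrt2\,\beta^{3/2}-2\beta^2,\ 4\beta^{3/2}-4\beta^2\right\}.$$

**Theorem 3.** *If $2\le s\le t$ and $s+t\ge6$, then*
$$I(K_{s,t},\rho)=c_{s,t}\max_{(a,b)\in\Gamma_\rho}\left(a^sb^t+a^tb^s\right).$$
*Moreover, $I(K_{2,3},\rho)=\frac{20}{3\sqrt3}(1-\rho)^{5/2}$ for $\rho\ge\frac23$.*

The graph $K_{1,2}$, and the graph $K_{2,3}$ for $\rho\le\frac12$, are treated in [LMR]. So for complete bipartite graphs only one case remains: $K_{2,3}$ with $\frac12<\rho<\frac23$. We do not settle that case.

All the lower bounds come from complete multipartite graphs.

- In Theorem 1, take parts of relative sizes $a,\dots,a,b$.
- In Theorems 2 and 3, take two parts of relative sizes $a$ and $b$, and make every other vertex a part by itself.
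- For $K_{2,3}$, take three parts of relative size $\sqrt{(1-\rho)/3}$, together with singleton parts.

It remains to prove the upper bounds.

### Method

Without a density constraint, Zykov symmetrization reduces these problems to complete multipartite graphs [BS, ST]. At fixed density it yields only a concave envelope [LMR], and the function in Theorem 1 is not concave between consecutive Turán densities.

We use weighted graphs and Lagrange multipliers, as in [N, Re]. We also move three weights at a time to respect the extra constraint, an idea that appears in Füredi and Maleki [FM]. This makes the complement of an optimal weighted graph triangle-free.

The new step is an analysis of the second variation. It shows that this complement is bipartite and then, for stars and $C_4$, that its neighbourhoods are nested. From there we show that it has no edges.

## 2. Weighted graphs

Fix $1\le s\le t$ with $t\ge2$, and put $r=s+t$. We work in the complement of the host graph.

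A *weighted graph* $(H,x)$ is a finite simple graph on a vertex set $V$ with weights $x_u\ge0$. Write $u\sim w$, and call $u$ and $w$ *related*, if $u=w$ or $uw\in E(H)$. Let $N(u)$ and $N[u]$ be the open and closed neighbourhoods. Put
$$x(S)=\sum_{u\in S}x_u,\qquad d_u=x(N[u]),\qquad \nu=x(V),\qquad \beta=\sum_u x_ud_u.$$
We call $d_u$ the *degree* of $u$.

An *$(i,j)$-pattern* is a pair of tuples $(A,B)\in V^i\times V^j$ in which entries of the same tuple are related and entries of different tuples are unrelated. Repeated entries and empty tuples are allowed. Write $x^A$ for the product of the weights of the entries of $A$, and $u^j$ for the tuple $(u,\dots,u)$ of length $j$. Define
$$T=\sum_{(s,t)\text{-patterns }(A,B)}x^Ax^B.$$

Let $G$ have $n$ vertices and edge density $\rho$, and give each vertex of its complement weight $1/n$. Then $\nu=1$ and $\beta=1-\rho+O(1/n)$, and the induced $K_{s,t}$-density of $G$ is $c_{s,t}T+O(1/n)$. The right-hand sides in Theorems 1–3 are upper semicontinuous in $\rho$. It therefore suffices to bound $c_{s,t}T$ for weighted graphs with $\nu=1$ and $\beta=1-\rho$.

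Edgeless weighted graphs correspond to complete multipartite hosts. For them,
$$\beta=\sum_i x_i^2,\qquad T=\sum_{i\ne j}x_i^sx_j^t.$$

### Derivatives of $T$

A pattern $(A,B)$ *fits* $S\subseteq V$ if every entry of $A$ lies in $S$ and no entry of $B$ does. We use two families of patterns with masses. Each is a formal disjoint union, also when $s=t$.

- $\mathcal P_1$ consists of the $(s-1,t)$-patterns with mass $s\,x^Ax^B$ and the $(t-1,s)$-patterns with mass $t\,x^Ax^B$.
- $\mathcal P_2$ consists of the $(s-2,t)$-patterns with mass $s(s-1)x^Ax^B$ (there are none if $s=1$) and the $(t-2,s)$-patterns with mass $t(t-1)x^Ax^B$.

Let $\Psi(S)$ be the mass of the members of $\mathcal P_1$ that fit $S$. Let $P_{uw}$ be the mass of the members of $\mathcal P_2$ that fit both $N[u]$ and $N[w]$. Writing $\partial_u=\partial/\partial x_u$, we have
$$\partial_uT=\Psi(N[u]),\qquad \partial_u\partial_wT=P_{uw}\quad\text{if }u\sim w.\tag{1}$$
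Differentiating the first identity gives the following fact.

**(F1)** The quantity $x_w\,\partial_w\partial_uT$ is the mass of the members of $\mathcal P_1$ that fit $N[u]$, each counted as many times as $w$ occurs in it.

We regard symmetric matrices as bilinear forms. The matrix $P$ is a Gram matrix of indicator functions. Hence it is positive semidefinite, and $P_{uu}\ge P_{uw}$.

Suppose that all weights are positive and that $u,w$ are unrelated neighbours of $c$. The pattern $(u^{t-2},w^s)\in\mathcal P_2$ fits $N[u]$, but it fits neither $N[c]$ nor $N[w]$. This gives a second fact.

**(F2)** In this situation $P_{uu}>P_{uc}$. Also $P(\phi,\phi)>0$ for every vector $\phi$ supported on $\{u,c,w\}$ with $\phi_u\ne0$.

## 3. Optimal weighted graphs

Call $(H,x)$ *optimal* if every weighted graph with the same $\nu$ and $\beta$ and at most as many vertices has $T\le T(H,x)$, with strict inequality if it has fewer vertices.

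By compactness, any weighted graph can be replaced by an optimal one with the same $\nu$ and $\beta$ without decreasing $T$. All weights of an optimal graph are positive.

**Lemma 4.** *Suppose that a weighted graph contains a triangle, or an edge whose ends have equal degrees. Then some weighted graph with fewer vertices has the same $\nu$ and $\beta$ and at least as large a value of $T$.*

*Proof.* There is a nonzero vector $\phi$, supported on the triangle or edge, with
$$\sum_u\phi_u=0,\qquad\sum_u\phi_ud_u=0.\tag{2}$$
The vertices in its support are pairwise related, so
$$\beta(x+\varepsilon\phi)=\beta(x)+2\varepsilon\sum_u\phi_ud_u+\varepsilon^2\Big(\sum_u\phi_u\Big)^2=\beta(x).$$
The value of $\nu$ is also unchanged.

By (1), $T(x+\varepsilon\phi)$ is convex on the compact interval of $\varepsilon$ where all weights are nonnegative. It is therefore maximized at an endpoint. There some weight is zero, and we delete that vertex. ∎

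**For the rest of this section, $(H,x)$ is optimal and has at least one edge.**

By Lemma 4, $H$ is triangle-free and adjacent vertices have different degrees. In particular, the gradients $\nabla\nu=\mathbf 1$ and $\nabla\beta=2d$ are linearly independent. So there are unique Lagrange multipliers $\mu,\kappa$ with
$$\Psi(N[u])=\mu+\kappa d_u\qquad(u\in V).\tag{3}$$
Let $Q$ be the Hessian of $T-\mu\nu-\frac\kappa2\beta$. Thus
$$Q_{uw}=\begin{cases}P_{uw}-\kappa,&u\sim w,\\ \partial_u\partial_wT,&u\not\sim w.\end{cases}$$
The second-order necessary condition for a constrained maximum gives
$$Q(\phi,\phi)\le0\quad\text{for every }\phi\text{ satisfying (2)}.\tag{4}$$

Optimality refers only to graphs with at most $|V|$ vertices. Lemma 4 nevertheless allows us to test certain new vertices.

**Lemma 5.** *If $S\subseteq V$ contains both ends of an edge, then $\Psi(S)\le\mu+\kappa x(S)$.*

*Proof.* Add a vertex of small weight $\varepsilon>0$ with open neighbourhood $S$. By the implicit function theorem, we can restore $\nu$ and $\beta$ by changing the old weights by $O(\varepsilon)$. By (3), the total change in $T$ is
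$$\varepsilon\big(\Psi(S)-\mu-\kappa x(S)\big)+O(\varepsilon^2).$$
The new graph contains a triangle, so Lemma 4 reduces it to at most $|V|$ vertices without decreasing $T$. By optimality, the change cannot be positive. ∎

For $w\notin S$, define two quantities.

- $G(S,w)$ is the mass of the $(A,B)\in\mathcal P_1$ that fit $S\cup\{w\}$ and have $w\in A$.
- $L(S,w)$ is the mass of the $(A,B)\in\mathcal P_1$ that fit $S$ and have $w\in B$.

Then $\Psi(S\cup\{w\})-\Psi(S)=G(S,w)-L(S,w)$. Applying Lemma 5 to $N[u]\cup\{w\}$ and to $N[c]\setminus\{w\}$, and subtracting (3), we obtain
$$G(N[u],w)-L(N[u],w)\le\kappa x_w\qquad\text{if }N(u)\ne\varnothing\text{ and }w\not\sim u,\tag{5}$$
$$G(N[c]\setminus\{w\},w)-L(N[c]\setminus\{w\},w)\ge\kappa x_w\qquad\text{if }w\in N(c)\text{ and }|N(c)|\ge2.\tag{6}$$

Call a non-isolated vertex *high* if its degree is larger than that of each neighbour, and *low* if its degree is smaller than that of each neighbour.

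**Lemma 6.** *Every edge joins a low vertex to a high vertex. Every high vertex has at least two neighbours. The restriction of $Q$ to the two ends of any edge is positive definite.*

*Proof.* Suppose that a non-isolated vertex $c$ is neither high nor low. Then it has neighbours $u,w$ with $d_u<d_c<d_w$. They are unrelated, since $H$ is triangle-free.

The quantity $x_wP_{uw}$ is the part of $G(N[u],w)$ coming from patterns in which $w$ occurs exactly once. Hence $x_wP_{uw}\le G(N[u],w)$. By (F1), $L(N[u],w)\le x_wQ_{uw}$. So (5) gives
$$Q_{uw}\ge P_{uw}-\kappa.$$

Write $d_c=\alpha d_u+(1-\alpha)d_w$ with $0<\alpha<1$. Let $\phi$ have entries $\alpha,1-\alpha,-1$ at $u,w,c$ and be zero elsewhere. Then $\phi$ satisfies (2). Since $\phi_u\phi_w>0$, (F2) gives
$$Q(\phi,\phi)\ge P(\phi,\phi)-\kappa\Big(\sum_v\phi_v\Big)^2=P(\phi,\phi)>0.$$
This contradicts (4) and proves the first assertion.

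If $h$ has only one neighbour $\ell$, then $N[h]\subseteq N[\ell]$, so $h$ is not high. This proves the second assertion.

Finally, let $\ell h$ be an edge with $h$ high, and let $z$ be another neighbour of $h$. Put $S=N[h]\setminus\{\ell\}$. By (F1), $G(S,\ell)\le x_\ell P_{\ell h}$. The pattern $(z^{t-1},\ell^s)$ shows that $L(S,\ell)>0$. Hence (6) gives $Q_{\ell h}>0$.

We also have $Q_{hh}\ge Q_{\ell h}$, and $Q_{\ell\ell}>Q_{\ell h}$ by (F2). So the $2\times2$ matrix is positive definite. ∎

**Lemma 7.** *Let $\ell h$ and $\ell'h'$ be vertex-disjoint edges, with $\ell,\ell'$ low. Then*
$$Q_{\ell\ell'}+Q_{hh'}>Q_{\ell h'}+Q_{h\ell'},\tag{7}$$
$$Q_{\ell\ell'}\,Q_{hh'}>Q_{\ell h'}\,Q_{h\ell'}.\tag{8}$$

*Proof.* Put
$$M=\begin{pmatrix}1&1\\d_\ell&d_h\end{pmatrix},\qquad M'=\begin{pmatrix}1&1\\d_{\ell'}&d_{h'}\end{pmatrix},\qquad C=\begin{pmatrix}Q_{\ell\ell'}&Q_{\ell h'}\\Q_{h\ell'}&Q_{hh'}\end{pmatrix}.$$
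Both $M$ and $M'$ have positive determinant.

For $0\ne\xi\in\mathbb R^2$, place the vector $\phi=M^{-1}\xi$ on $(\ell,h)$ and the vector $\phi'=M'^{-1}\xi$ on $(\ell',h')$. Then $\phi-\phi'$ satisfies (2). By (4) and Lemma 6,
$$2Q(\phi,\phi')\ge Q(\phi,\phi)+Q(\phi',\phi')>0.$$
Thus the matrix $Z=(M^{-1})^{\mathsf T}CM'^{-1}$ satisfies $\xi^{\mathsf T}Z\xi>0$ for all $\xi\ne0$.

Taking $\xi=(0,1)^{\mathsf T}$ gives (7). Every real eigenvalue of $Z$ is positive, so $\det Z>0$. Hence $\det C>0$, which is (8). ∎

**Lemma 8.** *Suppose that $u\ne w$, $N(u)=N(w)$ and $c\in N(u)$. Then $N(c)=\{u,w\}$. If $s=1$, then also $N(u)=\{c\}$.*

*Proof.* The vertices $u,w$ are unrelated. Put $S=N[u]$ and $S'=N[c]\setminus\{w\}$. By (5) and (6),
$$G(S,w)-L(S,w)\le G(S',w)-L(S',w).$$

Let $(A,B)$ be counted by $G(S',w)$. Since $w\in A$, the entries of $A$ lie in $N[w]$, and $B$ avoids $N[w]$. The tuple $B$ also avoids $u$, because $u\in S'$. As $S\cup\{w\}=N[w]\cup\{u\}$, the pattern is counted by $G(S,w)$. Therefore $G(S',w)\le G(S,w)$, and so
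$$L(S',w)\le L(S,w).$$

Now let $(A,B)$ be counted by $L(S,w)$. The entries of $A$ lie in $N[u]\setminus N[w]=\{u\}$, and those of $B$ lie in $N[w]\setminus N[u]=\{w\}$. So the pattern is also counted by $L(S',w)$. All masses are positive, so $L(S',w)$ counts no other patterns.

A third neighbour $z$ of $c$ would give another pattern, namely $(z^{t-1},w^s)$. If $s=1$, a second neighbour $c'$ of $w$ would also give one: take $A$ empty and $B=(w,c',\dots,c')$, noting that $c'\not\sim c$. ∎

## 4. Symmetrization at fixed density for stars and $C_4$

**Theorem 9.** *If $s=1$ or $s=t=2$, every optimal weighted graph is edgeless.*

*Proof.* Suppose that an optimal $(H,x)$ has an edge. For $S\subseteq V$, let $k_j(S)$ be the sum of $x^A$ over all $j$-tuples $A$ of pairwise related vertices of $S$. By Lemma 6, a low vertex and a high vertex that are unrelated have disjoint closed neighbourhoods.

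**Step 1: the neighbourhoods of the low vertices are nested.**

Suppose that $\ell,\ell'$ are low and that both
$$Y=N(\ell)\setminus N(\ell')\quad\text{and}\quad Y'=N(\ell')\setminus N(\ell)$$
are nonempty. For any $h\in Y$ and $h'\in Y'$, Lemma 7 applies, and all four pairs appearing in (7) and (8) are unrelated.

*Case $s=1$.* For unrelated $u,w$,
$$Q_{uw}=t\,k_{t-1}(N[u]\setminus N[w])+t\,k_{t-1}(N[w]\setminus N[u]).$$
Put $\gamma_u=t\,k_{t-1}(N[u])$. Then $Q_{uw}\le\gamma_u+\gamma_w$, with equality if $N[u]\cap N[w]=\varnothing$. Hence
$$Q_{\ell\ell'}+Q_{hh'}\le\gamma_\ell+\gamma_{\ell'}+\gamma_h+\gamma_{h'}=Q_{\ell h'}+Q_{h\ell'},$$
contrary to (7).

*Case $s=t=2$.* For unrelated $u,w$ we have $Q_{uw}=8R(u,w)$, where
$$R(u,w)=\sum_{\substack{y\in N[u]\setminus N[w],\ z\in N[w]\setminus N[u]\\ y\not\sim z}}x_yx_z.$$
Put $\delta(u,w)=x(N[u]\setminus N[w])$.

If $u,w$ are distinct and are both low or both high, the condition $y\not\sim z$ is automatic. Indeed, either $y=u$, or $z=w$, or $y,z$ are distinct vertices on the same side of the bipartition. So in this case
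$$R(u,w)=\delta(u,w)\,\delta(w,u).\tag{9}$$
If $u,w$ are unrelated and on opposite sides, their closed neighbourhoods are disjoint, so
$$R(u,w)=\sum_{z\in N[w]}x_z\,\delta(u,z).\tag{10}$$

Choose $h\in Y$ and $h'\in Y'$ independently, with probabilities proportional to their weights. Define the positive numbers
$$f(h)=\mathbb E_{h'}\,\delta(h,h'),\qquad g(h')=\mathbb E_h\,\delta(h',h).$$
Then
$$\mathbb E\left[\frac{\delta(h,h')}{f(h)}+\frac{\delta(h',h)}{g(h')}\right]=2.$$
Fix a pair $h,h'$ for which the expression in brackets is at most $2$. By the AM–GM inequality and (9),
$$R(h,h')\le f(h)\,g(h').$$

Apply (10) to the pair $(h,\ell')$, keeping only the terms with $z=\ell'$ or $z\in Y'$. Since $\delta(h,\ell')=d_h\ge f(h)$, we get
$$R(h,\ell')\ge\big(x_{\ell'}+x(Y')\big)f(h)=\delta(\ell',\ell)\,f(h).$$
In the same way, $R(h',\ell)\ge\delta(\ell,\ell')\,g(h')$. Multiplying these inequalities and using (9) gives
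$$R(h,\ell')\,R(h',\ell)\ge R(\ell,\ell')\,R(h,h'),$$
contrary to (8).

**Step 2: the non-isolated vertices form a three-vertex path or, if $s=2$, possibly a four-cycle.**

Two high vertices with incomparable neighbourhoods would give two low vertices with incomparable neighbourhoods. So the neighbourhoods of the high vertices are also nested.

By Lemma 6, the smallest of these neighbourhoods contains two vertices $u,w$. Then $N(u)=N(w)$ is the set of all high vertices. By Lemma 8, every high vertex has neighbourhood $\{u,w\}$, and if $s=1$ there is only one high vertex. If there are two distinct high vertices $c,c'$, then Lemma 8 applied to them gives $N(u)=\{c,c'\}$.

**Step 3: this component can be replaced by two isolated vertices.**

Call the component $K$. Let $p,q$ be its low weights and $y,y'$ its high weights, with $y'=0$ for the path. Choose $a,b>0$ with
$$a+b=p+q+y+y',\qquad ab=pq+yy'.$$
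This is possible because $4(pq+yy')\le(p+q)^2+(y+y')^2$. Replacing $K$ by two isolated vertices of weights $a,b$ preserves $\nu$ and $\beta$.

Each tuple of a pattern lies within one component. Writing $U=V\setminus K$, we therefore have
$$T(H)=T(K)+T(U)+k_s(K)k_t(U)+k_t(K)k_s(U).$$
The replacement preserves $k_1(K)$ and $k_2(K)$.

If $s=t=2$, then $T(K)=2(pq)^2+2(yy')^2\le2(ab)^2$. So $T$ does not decrease.

If $s=1$, then $y'=0$, $ab=pq$ and $a+b\ge p+q$. Hence
$$T(K)=pq(p^{t-1}+q^{t-1})\le ab(a^{t-1}+b^{t-1}).$$
It remains to check that $k_t(K)\le a^t+b^t$. We have $k_j(K)=(p+y)^j+(q+y)^j-y^j$. Put $\Pi(X)=(1-(p+y)X)(1-(q+y)X)$. Then
$$(1-aX)(1-bX)(1-yX)=\Pi(X)-abyX^3.$$
Taking formal logarithms gives
$$\sum_{j\ge1}\frac{a^j+b^j-k_j(K)}{j}X^j=-\log\left(1-\frac{abyX^3}{\Pi(X)}\right).$$
The right side has nonnegative coefficients. So $T$ again does not decrease.

In both cases we have reduced the number of vertices without decreasing $T$, contrary to optimality. ∎

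## 5. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Take an optimal weighted graph with $s=t=2$, $\nu=1$ and $\beta=1-\rho$. By Theorem 9 it is edgeless, so
$$T=\beta^2-\sum_i x_i^4.$$

Suppose that three of its weights satisfy $y_1>y_2\ge y_3>0$, and let $e_1,e_2,e_3$ be their elementary symmetric functions. For small $\varepsilon>0$, the polynomial $\prod_i(X-y_i)+\varepsilon$ has three positive real roots. Replacing the three weights by these roots preserves $e_1$ and $e_2$, and hence $\nu$ and $\beta$. It decreases $e_3$. Since
$$y_1^4+y_2^4+y_3^4=e_1^4-4e_1^2e_2+2e_2^2+4e_1e_3,$$
the replacement increases $T$, a contradiction.

So the weights are $a,\dots,a,b$ with $0<b\le a$. Let $k$ be their number, and write $a=(1+\sigma)/k$. Then
$$0\le\sigma<\frac1{k-1},\qquad \beta=\frac{1+(k-1)\sigma^2}{k}\in\left[\frac1k,\frac1{k-1}\right).$$
Thus $k,a,b$ are as in the statement. Since $c_{2,2}=3$, the theorem follows. ∎

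*Proof of Theorem 2.* By Theorem 9, it suffices to bound $\sum_i x_i^t(1-x_i)$ over nonnegative vectors with $\sum_i x_i\le1$ and $\sum_i x_i^2=\beta$.

Suppose that there are at least three entries, and let $y\ge z$ be the two smallest. Then $2y+z\le1$, so
$$w:=\sqrt{y^2+z^2}\le y+z/2\le1/2.$$
Replacing $y,z$ by $w$ preserves both constraints. The function $g(u)=u^{t-2}(1-u)$ is increasing on $[0,\frac12]$, so $w^2g(w)\ge y^2g(y)+z^2g(z)$. The objective therefore does not decrease. Repeating this leaves at most two entries, which proves the general formula.

For $t=3$ and $\beta\le\frac12$, the sum $m=a+b$ ranges over $[\sqrt\beta,\sqrt{2\beta}]$. The objective equals
$$\tfrac12m(3\beta-m^2)+\tfrac12(m^2-\beta)^2-\beta^2.$$
Its derivative in $m$ is $(m^2-\beta)(2m-\frac32)$, so its maximum is at an endpoint. The endpoints $b=0$ and $a=b$ give the two stated values. ∎

## 6. Proof of Theorem 3

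Assume $s\ge2$, and put $\bar\beta=\nu^2-\beta$. Call a function $D$ *admissible* if it has one of the forms
$$\text{(i)}\quad D=\beta^p\nu^{r-2p}\quad(0\le p\le r/2),\qquad\qquad\text{(ii)}\quad D=\bar\beta^{\,q}\nu^{r-2q}\quad(0\le q\le s).$$

**Lemma 10.** *Let $D$ be admissible and $C\ge0$. If $T\le CD$ for all edgeless weighted graphs, then $T\le CD$ for all weighted graphs.*

*Proof.* In case (ii) we may assume $q<s$. Indeed, since $\bar\beta\le\nu^2$, the hypothesis for $q=s$ implies the hypothesis for every smaller $q$, and we can then let $q$ tend to $s$.

Pairing the entries of $A$ with $s$ entries of $B$ shows that $T\le\bar\beta^{\,s}\nu^{r-2s}$. Hence $T/D$, defined to be $0$ where $D=0$, is continuous on each simplex $\nu=1$.

Suppose that there is a counterexample with $n$ vertices. Let $C'>C$ be the maximum of $T/D$ over weighted graphs with at most $n$ vertices, and choose a maximizer $(H,x)$ with as few vertices as possible. It is optimal, and it has an edge $\ell h$ with $h$ high. The function $T-C'D$ of the weights has a local maximum at $x$.

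Choose $\phi\ne0$, supported on $\{\ell,h\}$, such that the derivative of $D$ along $\phi$ vanishes at $x$. Regard $D$ as a function of two variables: $(\nu,\beta)$ in case (i), and $(\nu,\bar\beta)$ in case (ii). Let $\xi$ be the derivative of this pair along $\phi$. Since $\log D$ is concave in these two variables and $D'(\xi)=0$, we have $D''(\xi,\xi)\le0$.

In case (i), comparing $\nabla T=C'\nabla D$ with (3) gives $\kappa=2C'\,\partial D/\partial\beta$. The second derivative of $T-C'D$ along $\phi$ is therefore
$$Q(\phi,\phi)-C'D''(\xi,\xi).$$
This is positive by Lemma 6.

In case (ii), both $\nu$ and $\bar\beta$ are affine along $\phi$, so the second derivative is
$$P(\phi,\phi)-C'D''(\xi,\xi).$$
Here $\partial_hD>0$, which forces $\phi_\ell\ne0$. Since $h$ has a second neighbour, (F2) shows that the second derivative is again positive.

Both cases contradict local maximality. ∎

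### The cases with $t=3$

Let $(s,t)=(2,3)$. Edgeless graphs satisfy
$$T=\sum_i x_i^2\cdot x_i(\beta-x_i^2)\le\frac{2}{3\sqrt3}\,\beta^{5/2}.$$
Lemma 10 and $c_{2,3}=10$ give the stated bound.

Let $(s,t)=(3,3)$. By AM–GM, edgeless graphs satisfy
$$T\le\sum_{i\ne j}x_i^4x_j^2=\sum_i x_i^2\cdot x_i^2(\beta-x_i^2)\le\frac{\beta^3}4.$$
They also satisfy $T=2\sum_{i<j}(x_ix_j)^3\le\bar\beta^{\,3}/4$. By Lemma 10, both bounds hold for all weighted graphs. When $\rho\ge\frac12$, the first is attained by the point of $\Gamma_\rho$ with $a=b$. When $\rho\le\frac12$, the second is attained by a point with $a+b=1$.

### The cases with $t\ge4$

We first reduce edgeless graphs to two vertices. Suppose that three weights satisfy $x_1\ge y\ge z$. Replace $y,z$ by a single weight $w$, where $w=\sqrt{y^2+z^2}$ in case (i) and $w=y+z$ in case (ii). Then $D$ does not increase. Moreover,
$$w^s\ge y^s+z^s,\qquad w^t\ge y^{t-4}(y^2+z^2)^2\ge y^t+z^t+2y^{t-2}z^2.$$
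So $T$ gains at least $2x_1^sy^{t-2}z^2$ and loses only $y^sz^t+y^tz^s\le2y^{r-2}z^2$. Hence $T$ does not decrease. Together with Lemma 10, this proves the following statement.

**(∗)** *If $D$ is admissible and $T\le CD$ for all two-vertex edgeless weighted graphs, then $T\le CD$ for all weighted graphs.*

Up to scaling, two positive weights are $(e^\theta,e^{-\theta})$ with $\theta\ge0$. With $m=t-s$,
$$T=2\cosh m\theta,\qquad\nu=2\cosh\theta,\qquad\beta=2\cosh2\theta,\qquad\bar\beta=2.$$
Since $m<r$, the ratio $T/\beta^{r/2}$ has a maximizer $\theta_0\ge0$.

*Claim. Every $\theta>\theta_0$ maximizes $T/D$ over two-vertex edgeless graphs for some admissible $D$.*

If $m\le1$, then $T/D$ is constant for $q=s$, and the claim holds. So let $m\ge2$. In cases (i) and (ii) respectively, the derivative of $\log(T/D)$ is
$$m\tanh m\theta-\big(2p\tanh2\theta+(r-2p)\tanh\theta\big),\qquad m\tanh m\theta-(r-2q)\tanh\theta.\tag{11}$$

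The quantity
$$\theta\,\frac{d}{d\theta}\log\tanh j\theta=\frac{2j\theta}{\sinh2j\theta}$$
decreases with $j$. Hence $\tanh j\theta/\tanh m\theta$ is nondecreasing in $\theta$ for $j=1,2$. So each expression in (11), divided by $\tanh m\theta$, is nonincreasing in $\theta$. In particular, any positive zero of either expression is a global maximizer of the corresponding ratio.

For $\theta>\theta_0$ we have
$$m\tanh\theta\le m\tanh m\theta\le r\tanh2\theta.$$
The second inequality holds because otherwise $T/\beta^{r/2}$ would be strictly increasing on $[0,\theta]$.

Now let $q$ run from $s$ to $0$, and then let $p$ run from $0$ to $r/2$. The subtracted term in (11) runs continuously from $m\tanh\theta$ to $r\tanh2\theta$. So the derivative vanishes at $\theta$ for some admissible $D$. This proves the claim.

For two-vertex graphs, $\beta/\nu^2=(1+\tanh^2\theta)/2$ increases from $\frac12$ to $1$. Let $\beta_0$ be its value at $\theta_0$. Consider any weighted graph with $\nu=1$ and $\beta=1-\rho$.

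- If $\beta>\beta_0$, choose $a,b$ with $a+b=1$ and $a^2+b^2=\beta$. This pair has parameter $\theta>\theta_0$, and it has the same $\nu$ and $\beta$ as the given graph. The claim and (∗) give $T\le a^sb^t+a^tb^s$.
- If $\beta\le\beta_0$, choose $(a,b)$ proportional to $(e^{\theta_0},e^{-\theta_0})$ with $a^2+b^2=\beta$. Then $(a+b)^2=\beta/\beta_0\le1$. Applying (∗) with $D=\beta^{r/2}$ gives the same inequality.

In both cases $(a,b)\in\Gamma_\rho$. This proves Theorem 3. ∎

## 7. The alternating four-cycle

In a red–blue complete graph, an *alternating four-cycle* is a tuple $(u,v,w,z)$ with $uv,wz$ red and $vw,zu$ blue. Basit, Granet, Horsley, Kündgen and Staden [BGHKS, Problem 9.3] asked for its maximum density at a given red density $\beta$.

Balogh, Lidický, Mubayi, Pfender and Volec [BLMPV, Question 1] asked whether, for $\beta<\frac12$, the maximum is attained by $\lceil1/\beta\rceil$ disjoint red cliques of relative sizes $a,\dots,a,b$ with $b\le a$. They proved this when $1/\beta$ is an integer. A positive answer in general would have implied Theorem 1.

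**Proposition 11.** *The answer is negative for every $0<\beta<\frac12$ such that $1/\beta$ is not an integer.*

*Proof.* Here $0<b<a$. Let $U$ be the union of the small clique and one large clique. Split $U$ into two equal red cliques, and colour each pair between them blue independently with probability
$$p=\frac{4ab}{(a+b)^2}\in(0,1).$$
With high probability, $U$ still contains $(ab+o(1))n^2$ blue pairs, so the red density is asymptotically unchanged.

No red edge leaves $U$. Hence the number of alternating cycles not contained in $U$ depends on the colouring of $U$ only through its number of red edges. It therefore changes by $o(n^4)$.

Inside $U$, the alternating cycles whose two red edges lie within the two cliques have density $2a^2b^2$, both before and after the change. Originally there were no others. Now there are also cycles with all four edges between the two cliques. Their density is
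$$2\left(\frac{a+b}{2}\right)^4p^2(1-p)^2>0.$$
So the new colouring has a strictly larger density of alternating four-cycles. ∎
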